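\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Valuations, Smooth Convex Bodies and Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every valuation on the smooth convex bodies of positive
curvature in $\R^n$ is fully additive. No continuity, measurability or
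invariance is assumed. For arbitrary convex bodies, we show that every
valuation satisfies each inclusion--exclusion relation once an
arbitrarily small multiple of an explicit body has been added to all
the terms.
\end{abstract}
\subjclass[2020]{52B45, 52A20}
\keywords{valuations, convex bodies, inclusion--exclusion, support functions}

\maketitle

\section*{}

This paper solves Groemer's extension problem for smooth convex bodies
of positive curvature, in every dimension. Let $\cK$ be the set of
nonempty compact convex subsets of $\R^n$, $n\ge2$. For
$2\le k\le\infty$, let $\cK^k_+$ consist of the bodies whose boundary is
a $C^k$ hypersurface of positive Gauss curvature. A \emph{valuation} on
either class is a map $\varphi$ from the class to an abelian group such
that
\[
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\]
whenever all four sets are in the class. It is \emph{fully additive} if
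each relation $\sum a_i\one_{K_i}=0$ among indicator functions, with
$a_i\in\Z$, implies $\sum a_i\varphi(K_i)=0$. On $\cK$, this is equivalent to
the inclusion--exclusion principle, and to the existence of an additive
extension to finite unions of convex bodies \cite{Groemer}. The
extension problem asks whether full additivity is automatic.

\begin{thm}\label{IntroSmooth}
For $2\le k\le\infty$, every valuation on $\cK^k_+$ is fully additive.
\end{thm}

The valuation need not be defined on any body outside $\cK^k_+$. Thus
all linear relations among these bodies are generated by two-piece
relations among bodies of the same smoothness. Our second result has no
hypothesis on the bodies.

\begin{thm}\label{IntroSum}
Suppose $K_1,\dots,K_m\in\cK$ and $\sum a_i\one_{K_i}=0$. Form the
Minkowski sum
\[
N=\sum_{\emptyset\ne J\subseteq\{1,\dots,m\}}\conv\bigcup_{j\in J}K_j .
\]
Then $\sum a_i\varphi(K_i+\lambda N)=0$ for every valuation $\varphi$ on
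$\cK$ and every $\lambda>0$.
\end{thm}

As an application, the continuity hypothesis in Groemer's extension
theorem can be weakened to continuity at $0$ of the functions
$\lambda\mapsto\varphi(K+\lambda L)$, or replaced by a purely algebraic
condition (Corollary \ref{cor:rays}). The case $\lambda=0$ of Theorem
\ref{IntroSum} is the extension problem for the whole of $\cK$, and we
do not decide it here.

The usual way to analyze a valuation is to cut by hyperplanes. This
leaves the class $\cK^k_+$, and for curved bodies it leads to a limit, in
which continuity is needed. Our main tool is instead a Mayer--Vietoris
property: a valuation is additive for perturbations of a support
function that have disjoint supports. We contract a given relation to a
trivial one in finitely many steps. Each step is supported in a region
where the relation splits into smaller ones, and is short enough to
preserve convexity.

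Sections \ref{sec:support} and \ref{sec:local} translate the problem
into one about support functions. Section \ref{sec:cliques} contains
the finite-dimensional contraction argument needed for Theorem
\ref{IntroSum}, and Section \ref{sec:flat} constructs the cutoff
functions needed for Theorem \ref{IntroSmooth}. Both theorems are
proved in Section \ref{sec:main}.

Full additivity of all valuations on polytopes is due to Volland
\cite{Volland} and to Perles and Sallee \cite{PS}. McMullen
\cite{McMullen} proved it for lattice polytopes. Groemer \cite{Groemer}
proved it for continuous valuations on $\cK$; see \cite[\S6.2]{Schneider}
for an account, and \cite{ITV} for recent work on discontinuous
valuations that has to avoid the inclusion--exclusion principle. We
know of no earlier form of either theorem above. The encoding of
relations by support functions in Section \ref{sec:support} is known;
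for polytopes see Pukhlikov and Khovanskii \cite{PK}. Proposition
\ref{prop:cliques} is an analogue, for convex domains, of the
Hammersley--Clifford theorem (see \cite{Besag}), and the cutoff
technique of Section \ref{sec:flat} is Whitney's (see
\cite[Ch.~VI]{Stein}).

\section{Support functions}\label{sec:support}

Let $S$ be the unit sphere of $\R^n$. We identify a convex body $K$ with
its support function $h_K(u)=\max_{x\in K}\langle x,u\rangle$, usually
restricted to $S$, and write $\varphi(h_K)$ for $\varphi(K)$. Under this
identification $\cK^k_+$ becomes
\[
\cU=\{h\in C^k(S) : \nabla^2h+h\cdot\mathrm{Id}
\text{ is everywhere positive definite}\};
\]
see \cite[\S2.5]{Schneider}. This set is convex, and it is open in
$C^k(S)$ for the $C^2$ norm $\|\cdot\|$.

\begin{defn}
Fix integers $a_i$, indexed by a finite set. A family of real functions
$f_i$ on $S$ is \emph{balanced} if
$\sum_{i:\,f_i(x)=t}a_i=0$ for all $x\in S$ and $t\in\R$.
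In particular $\sum a_i=0$.
\end{defn}

\begin{lem}\label{lem:balanced}
For $K_i\in\cK$, we have $\sum a_i\one_{K_i}=0$ if and only if the family
$(h_{K_i})$ is balanced.
\end{lem}

\begin{proof}
The Euler characteristic is additive on finite unions of compact convex
sets. By the Mayer--Vietoris sequence, it is also additive on finite
unions of open convex sets. An additive function on a lattice of sets
extends linearly to the span of the indicator functions. Hence, if the
convex sets $C_i$ are all compact or all open, then
$\sum a_i\one_{C_i}=0$ implies $\sum_{C_i\ne\emptyset}a_i=0$.

Assume $\sum a_i\one_{K_i}=0$, and take
$C_i=K_i\cap\{x:\langle x,u\rangle\ge t\}$. We get
$\sum_{h_{K_i}(u)\ge t}a_i=0$ for all $u$ and $t$, so the family is
balanced.

Conversely, assume that it is balanced, and fix $x\in\R^n$. The sets
$C_i=\{u\in\R^n: h_{K_i}(u)<\langle x,u\rangle\}$ are open and convex, and
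$\sum a_i\one_{C_i}=0$. Moreover $C_i$ is nonempty exactly when
$x\notin K_i$. Thus $\sum_{x\notin K_i}a_i=0$. Since $\sum a_i=0$, we also
have $\sum_{x\in K_i}a_i=0$.
\end{proof}

\begin{cor}\label{cor:minmax}
If $K,L,M\in\cK$ and $h_M=\min(h_K,h_L)$, then $K\cap L=M$, and $K\cup L$ is
convex with support function $\max(h_K,h_L)$.
\end{cor}

\begin{proof}
By the lemma, $\one_K+\one_L=\one_M+\one_{\conv(K\cup L)}$. Compare the sets
where the two sides are nonzero, and the sets where they equal $2$.
\end{proof}

\begin{ex}
Cover $S$ by arbitrary closed sets $Z_1,\dots,Z_r$, and choose small
$C^\infty$ functions $v_j$ with zero set $Z_j$. For
$J\subseteq\{1,\dots,r\}$, let $K_J\in\cK^\infty_+$ have support function
$1+\sum_{j\in J}v_j$. Then $\sum_J(-1)^{|J|}\one_{K_J}=0$. So relations among
smooth bodies can be as complicated as finite closed covers of the
sphere.
\end{ex}

\section{The Mayer--Vietoris property}\label{sec:local}

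\begin{defn}
A function $\varphi$ on a class of support functions has the
\emph{Mayer--Vietoris property} if
\begin{equation}\label{eq:MV}
\varphi(f+v+w)-\varphi(f+w)=\varphi(f+v)-\varphi(f)
\end{equation}
whenever the four arguments are in the class and the pointwise product
$vw$ is zero.
\end{defn}

If $v,w\ge0$, then $f$ and $f+v+w$ are the minimum and maximum of $f+v$
and $f+w$. By Corollary \ref{cor:minmax}, any valuation satisfies
\eqref{eq:MV} in this case. The next lemma removes the sign condition.

\begin{lem}\label{lem:nine}
Let $\varphi$ be a valuation on $\cK$ or on $\cK^k_+$. Suppose
\[
V\ge\max(v,0),\qquad W\ge\max(w,0),\qquad (|v|+V)(|w|+W)=0.
\]
If the nine functions $f+a+b$, with $a\in\{0,v,V\}$ and $b\in\{0,w,W\}$, are
in the domain of $\varphi$, then \eqref{eq:MV} holds.
\end{lem}

\begin{proof}
For $a\in\{0,v\}$ and $b\in\{0,w\}$, the functions $V-a$ and $W-b$ are
nonnegative and have product zero. Therefore
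\[
E(a,b)=\varphi(f+V+W)-\varphi(f+a+W)-\varphi(f+V+b)+\varphi(f+a+b)
\]
vanishes. The identity $E(v,w)-E(v,0)-E(0,w)+E(0,0)=0$ is \eqref{eq:MV}.
\end{proof}

\begin{prop}\label{prop:MV}
Every valuation on $\cK$ has the Mayer--Vietoris property.
\end{prop}

\begin{proof}
Take $V=\max(v,0)$ and $W=\max(w,0)$. Each of the nine functions in Lemma
\ref{lem:nine} is the maximum of some of $f$, $f+v$, $f+w$ and $f+v+w$,
and hence is a support function.
\end{proof}

These $V$ and $W$ are usually not smooth. We will treat $\cK^k_+$ in
Proposition \ref{prop:MVsmooth}.

\section{Functions on convex domains}\label{sec:cliques}

Let $\Gamma$ be a finite graph with vertex set $T$, and let $(e_s)$ be the
standard basis of $\R^T$. A \emph{clique} is a set of pairwise adjacent
vertices, possibly empty.

\begin{defn}
Let $D\subseteq\R^T$ be open and convex. A map $\psi$ from $D$ to an
abelian group is \emph{$\Gamma$-local} if, for any distinct nonadjacent
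vertices $s,t$ and any $\alpha,\beta\in\R$,
\[
\psi(y+\alpha e_s+\beta e_t)-\psi(y+\beta e_t)=\psi(y+\alpha e_s)-\psi(y)
\]
whenever these four points are in $D$.
\end{defn}

It is enough to check this condition in a neighborhood of each point of
$D$. Indeed, the four points span a compact rectangle in $D$, which can
be subdivided into small ones.

\begin{prop}\label{prop:cliques}
Let $\psi$ be $\Gamma$-local on $D$, let $z_1,\dots,z_m\in D$, and let
$a_i\in\Z$. Assume that for each clique $\sigma$ and each $y\in\R^\sigma$,
\begin{equation}\label{eq:marginal}
\sum_{i:\ z_i|_\sigma=y}a_i=0.
\end{equation}
Then $\sum a_i\psi(z_i)=0$.
\end{prop}

\begin{proof}
We use induction on $|T|$. The empty clique gives $\sum a_i=0$, which
settles the case $T=\emptyset$. For a vertex $s$ and $c\in\R$, put
$I(s,c)=\{i: z_i(s)=c\}$, and let $T_s$ be the set of neighbors of $s$. If
$\sigma\subseteq T_s$ is a clique, so is $\sigma\cup\{s\}$. Hence the
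subfamily indexed by $I(s,c)$ satisfies \eqref{eq:marginal} for all
cliques in $T_s$.

Fix $o\in D$ and a large integer $M$. We move all the points from $o$ to
their positions $z_i$ simultaneously. In one step we choose a vertex $s$
and add $M^{-1}(z_i(s)-o(s))e_s$ to the $i$th point, and we run through
the vertices $M$ times in a fixed order. The $i$th point stays within
$O(1/M)$ of the segment $[o,z_i]$, so it stays in $D$ if $M$ is large. At
every stage its position $p_i$ has the form
\[
p_i(t)=o(t)+\mu_t\,(z_i(t)-o(t)),
\]
with $\mu_t$ independent of $i$. Initially $\sum a_i\psi(p_i)=0$, so it
suffices to show that no step changes this sum.

Consider a step at $s$. The points with $i\in I(s,c)$ share the same
$s$-coordinate $c'$, and they all move by the same vector $\alpha e_s$. Set
\[
D'=\{y\in D: y(s)=c',\ y+\alpha e_s\in D\},\qquad
\psi'(y)=\psi(y+\alpha e_s)-\psi(y).
\]
We regard $D'$ as an open convex subset of $\R^{T\setminus\{s\}}$. Let $D''$
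be its projection to $\R^{T_s}$, which is again open and convex. The
fibers of $D'\to D''$ are relatively open and convex, so any two points of
a fiber are joined in it by finitely many segments parallel to
coordinate axes. The function $\psi'$ is constant along these segments
because $\psi$ is $\Gamma$-local. Thus $\psi'$ descends to a function
$\psi''$ on $D''$.

Near any point of $D''$ we can lift to $D'$ by keeping the other
coordinates fixed. It follows that $\psi''$ is local for the graph
induced on $T_s$. The points $p_i|_{T_s}$, $i\in I(s,c)$, satisfy
\eqref{eq:marginal} for this graph, by the first paragraph and the
formula for $p_i$. By induction, $\sum_{i\in I(s,c)}a_i\psi'(p_i)=0$.
Summing over $c$ completes the proof.
\end{proof}

\section{Flat functions and cutoffs}\label{sec:flat}

In this section we fix $k$ with $2\le k\le\infty$. Distances and
derivatives on $S$ refer to the round metric. Let $r:S\to[0,1]$ be
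$1$-Lipschitz, and put $\Omega=\{r>0\}$.

\begin{lem}\label{lem:whitney}
There are points $x_\nu\in\Omega$ and smooth functions
$\chi_\nu,\theta_\nu:S\to[0,1]$ with the following properties, where
$r_\nu=r(x_\nu)$ and $B_\nu=B(x_\nu,r_\nu/2)$.
\begin{enumerate}
\item Both functions are supported in $B_\nu$, we have $\theta_\nu=1$ on
the support of $\chi_\nu$, and $\sum\chi_\nu=1$ on $\Omega$.
\item Each point of $\Omega$ has a neighborhood meeting at most $C$ of the
$B_\nu$.
\item $|\nabla^l\chi_\nu|+|\nabla^l\theta_\nu|\le C_l\,r_\nu^{-l}$ for all $l$.
\end{enumerate}
The constants $C$ and $C_l$ do not depend on $r$.
\end{lem}

\begin{proof}
Choose a maximal set of points for which the balls $B(x_\nu,r_\nu/20)$
are disjoint. If $x\in\Omega$, then $B(x,r(x)/20)$ meets one of these
balls, and for that $\nu$ the Lipschitz condition gives
$\dist(x,x_\nu)\le2r_\nu/19$. So the balls $B(x_\nu,r_\nu/4)$ cover
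$\Omega$. On $B_\nu$ we have $r_\nu/2\le r\le3r_\nu/2$, and (2) follows by
comparing volumes.

Take standard bump functions equal to $1$ on $B(x_\nu,r_\nu/4)$ and
supported in $B(x_\nu,r_\nu/3)$, and divide each by their sum to get
$\chi_\nu$. For $\theta_\nu$, take a standard bump function equal to $1$ on
$B(x_\nu,r_\nu/3)$ and supported in $B_\nu$.
\end{proof}

\begin{defn}
A function $v\in C^k(S)$ is \emph{$r$-flat} if, for every integer
$0\le p\le k$ and every $\varepsilon>0$, there is a $\tau>0$ such that
\begin{equation}\label{eq:flat}
|\nabla^lv|\le\varepsilon\,r^{p-l}\qquad(0\le l\le p)
\end{equation}
on $\{r\le\tau\}$, with the convention $r^0=1$. A \emph{multiplier} is a
smooth function $\mu$ on $\Omega$ such that $r^l|\nabla^l\mu|$ is bounded
for each $l\ge0$. Neither notion changes when $r$ is multiplied by a
positive constant.
\end{defn}

\begin{lem}\label{lem:product}
If $v$ is $r$-flat and $\mu$ is a multiplier, then $\mu v$, extended by
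zero outside $\Omega$, is of class $C^k$ and is $r$-flat.
\end{lem}

\begin{proof}
The Leibniz rule gives \eqref{eq:flat} for $\mu v$ on $\Omega$. Extend each
$\nabla^l(\mu v)$, $l\le k$, by zero. These extensions are continuous. If
$x_0\notin\Omega$ then $r(x)\le\dist(x,x_0)$, so for $l<k$ the $l$th
extension is $o(\dist(x,x_0))$ and has derivative zero at $x_0$. Hence the
extensions are the successive derivatives of $\mu v$ on $S$.
\end{proof}

For a closed set $Z\subseteq S$, put $d_Z=\min(1,\dist(\cdot,Z))$, with
$d_\emptyset=1$.

\begin{lem}\label{lem:majorant}
Suppose that the $k$-jet of $v\in C^k(S)$ vanishes on the closed set $Z$.
Then $v$ is $d_Z$-flat, and there is a $V\in C^k(S)$ with $V\ge|v|$ and
$V=0$ on $Z$.
\end{lem}

\begin{proof}
Flatness follows from Taylor's formula at a nearest point of $Z$ and the
uniform continuity of $\nabla^pv$. Apply Lemma \ref{lem:whitney} to
$r=d_Z$, and set
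\[
V=\sum_\nu\bigl(\sup\nolimits_{B_\nu}|v|\bigr)\,\theta_\nu .
\]
At each point outside $Z$ some $\theta_\nu$ equals $1$, so $V\ge|v|$. For
each integer $p\le k$, the coefficient of $\theta_\nu$ is $o(r_\nu^p)$ as
$r_\nu\to0$. So $V$ satisfies \eqref{eq:flat} outside $Z$, and it is of
class $C^k$ by the proof of Lemma \ref{lem:product}.
\end{proof}

\begin{prop}\label{prop:MVsmooth}
Every valuation on $\cK^k_+$ has the Mayer--Vietoris property.
\end{prop}

\begin{proof}
Suppose that $f$, $f+v$, $f+w$ and $f+v+w$ are in $\cU$, and that $vw=0$.
Let $Z_v$ and $Z_w$ be the zero sets of the $k$-jets of $v$ and $w$. A
point outside $Z_v$ is in the closure of the open set $\{v\ne0\}$, on
which $w$ vanishes. Hence $Z_v\cup Z_w=S$. The majorants $V$ and $W$ given
by Lemma \ref{lem:majorant} therefore satisfy $(|v|+V)(|w|+W)=0$.

The parallelogram $f+[0,1]v+[0,1]w$ is a compact subset of the open set
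$\cU$. So for large $M$ and all integers $0\le s,t<M$, Lemma
\ref{lem:nine} applies to the function $f+(sv+tw)/M$ with the increments
$v/M$, $w/M$, $V/M$ and $W/M$. The sum of the resulting $M^2$ identities
is \eqref{eq:MV}.
\end{proof}

We will also need to know that a balanced family is balanced at the
level of jets. Given $f_1,\dots,f_m\in C^k(S)$, a \emph{jet class} at $x$
is a maximal set of indices $i$ for which the $f_i$ have the same $k$-jet
at $x$.

\begin{lem}\label{lem:jets}
If $(f_i)$ is balanced, then $\sum_{i\in J}a_i=0$ for every jet class $J$
at every point.
\end{lem}

\begin{proof}
The boundaries of the closed sets $\{f_i=f_j\}$ are nowhere dense. At a
point $y$ outside all of these boundaries, two of the functions have the
same value only if they have the same germ. So the assertion holds at
$y$. Given $x$, choose such a $y$ so close to $x$ that jets which differ
at $x$ also differ at $y$. Then every jet class at $x$ is a union of jet
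classes at $y$.
\end{proof}

\section{Main Theorems}\label{sec:main}

By Lemma \ref{lem:balanced} and Proposition \ref{prop:MVsmooth}, Theorem
\ref{IntroSmooth} is a consequence of the following statement.

\begin{thm}\label{MainSmooth}
Let $\varphi$ be a function on $\cU$ with the Mayer--Vietoris property. If
$f_1,\dots,f_m\in\cU$ is a balanced family, then $\sum a_i\varphi(f_i)=0$.
\end{thm}

\begin{proof}
We use induction on $m$. If $m=1$ then $a_1=0$, so let $m\ge2$ and
$I=\{1,\dots,m\}$.

\smallskip\noindent\emph{The scale.}
Let $Z_{ij}$ be the closed set on which $f_i$ and $f_j$ have the same
$k$-jet, and write $d_{ij}$ for $d_{Z_{ij}}$. Define the $1$-Lipschitz
function
\[
\rho=\max_{\emptyset\ne J\subsetneq I}\ \min_{i\in J,\ j\notin J}d_{ij}.
\]
Thus the graph on $I$ whose edges are the pairs with $d_{ij}(x)\le t$ is
connected if and only if $t\ge\rho(x)$. Each $f_i-f_j$ is $d_{ij}$-flat by
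Lemma \ref{lem:majorant}. Adding the estimates \eqref{eq:flat} along
paths in the graph for $t=\rho(x)$, we see that all the $f_i-f_j$ are
$\rho$-flat. In particular the $f_i$ agree outside $\Omega=\{\rho>0\}$, and we
may assume that $\Omega$ is nonempty.

\smallskip\noindent\emph{The partitions.}
Let $0<\eta<1/2$, and apply Lemma \ref{lem:whitney} to $r=\eta\rho$. Let
$P_\nu$ be the partition of $I$ into the components of the graph whose
edges are the pairs with $d_{ij}(x_\nu)\le r_\nu$. It has at least two
blocks, because $r_\nu<\rho(x_\nu)$. It also has the following properties.
\begin{enumerate}
\item[(a)] If $i$ and $j$ are in different blocks, then $B_\nu$ does not
meet $Z_{ij}$.
\item[(b)] If $i$ and $j$ are in the same block, then
$|\nabla^l(f_i-f_j)|\le\varepsilon(\eta)\,r_\nu^{2-l}$ on $B_\nu$ for
$l=0,1,2$. Here $\varepsilon(\eta)$ is independent of $\nu$ and tends to $0$
with $\eta$.
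\end{enumerate}
For (a), note that $d_{ij}(x_\nu)>r_\nu$. For (b), note that if $ij$ is an
edge then $d_{ij}\le3r_\nu/2\le3\eta/2$ on $B_\nu$. Now use \eqref{eq:flat}
with $p=2$ along a path of at most $m-1$ edges.

For each of the finitely many partitions $P$ that occur, define functions
on $\Omega$ by
\[
\chi_P=\sum_{P_\nu=P}\chi_\nu,\qquad
\theta_P=1-\prod_{P_\nu=P}(1-\theta_\nu).
\]
These are multipliers. We have $\sum_P\chi_P=1$, and $\theta_P=1$ wherever
$\chi_P\ne0$. Choose one index $b$ in each block $J$ of $P$, and for $i\in J$
put
\[
g_{P,i}=f_b+\theta_P\,(f_i-f_b).
\]
By Lemma \ref{lem:product}, this function is of class $C^k$ and
$g_{P,i}-f_1$ is $\rho$-flat.

We claim that $(g_{P,i})_{i\in J}$ is balanced for each block $J$, with the
same coefficients $a_i$. At a point where $\theta_P\ne0$, property (a)
shows that $J$ is a union of jet classes. On each such class the
$g_{P,i}$ take a common value, and the $a_i$ add up to zero by Lemma
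\ref{lem:jets}. Such points exist, so $\sum_{i\in J}a_i=0$. At every other
point of $S$, all the $g_{P,i}$ with $i\in J$ agree with $f_b$. This proves
the claim.

Choose $\delta>0$ such that $\cU$ contains every $C^k$ function within
$C^2$-distance $\delta$ of the compact set
$\Delta=\conv\{f_1,\dots,f_m\}$. Lemma \ref{lem:whitney} gives
$|\nabla^l\theta_P|\le C'r^{-l}$ for $l\le2$, with $C'$ independent of $\eta$.
By (b) and the Leibniz rule, $\|g_{P,i}-f_b\|\le C''\varepsilon(\eta)$, with
$C''$ independent of $\eta$. From now on we fix $\eta$ so small that this is
less than $\delta/2$.

\smallskip\noindent\emph{The contraction.}
If $f$ is one of the functions $f_i$ or $g_{P,i}$, and $\mu$ is a
multiplier, write
\[
f^\mu=f_1+\mu\,(f-f_1)\in C^k(S).
\]
At each point, $f^\mu$ is obtained from $f$ by a map $\R\to\R$ that does not
depend on $f$. So this operation takes balanced families to balanced
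families.

List the partitions that occur as $P^1,\dots,P^q$, and consider the
multipliers
\[
\mu=\frac{t+\chi_{P^1}+\dots+\chi_{P^s}}{M},\qquad
t=0,\dots,M-1,\quad s=0,\dots,q .
\]
For these, $f^\mu$ differs from $f_1+(t/M)(f-f_1)$ by $1/M$ times one of
finitely many fixed $C^k$ functions. The latter function is within
$\delta/2$ of $\Delta$. So we can fix $M$ such that all the $f^\mu$ are in
$\cU$.

These multipliers form a chain from $\mu=0$ to $\mu=1$, in which each step
has the form $\mu'=\mu+\chi_P/M$. The sum $\sum a_i\varphi(f_i^\mu)$ is zero
for $\mu=0$, and for $\mu=1$ it is the sum in the statement. It remains to
show that a step does not change it. Fix $i$, let $b$ be the chosen index
in its block of $P$, and put
\[
v=f_i^{\mu'}-f_i^\mu=\frac{\chi_P\,(f_i-f_1)}{M},\qquad
w=g_{P,i}^\mu-f_i^\mu=\mu\,(\theta_P-1)(f_i-f_b).
\]
Since $\chi_P(\theta_P-1)=0$, we have $vw=0$ and
$g_{P,i}^{\mu'}=f_i^\mu+v+w$. The Mayer--Vietoris property gives
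\[
\varphi(f_i^{\mu'})-\varphi(f_i^\mu)
=\varphi(g_{P,i}^{\mu'})-\varphi(g_{P,i}^\mu).
\]
Multiply by $a_i$ and sum over a block $J$. The families
$(g_{P,i}^\mu)_{i\in J}$ and $(g_{P,i}^{\mu'})_{i\in J}$ are balanced, lie in
$\cU$, and have fewer than $m$ members. By induction the right side sums
to zero. Summing over the blocks finishes the proof.
\end{proof}

\begin{cor}
Every real-valued valuation on $\cK^k_+$ is the restriction of an
additive function on the finite unions of convex bodies.
\end{cor}

\begin{proof}
By Theorem \ref{IntroSmooth}, the valuation defines a homomorphism on the
group generated by the $\one_K$ with $K\in\cK^k_+$. Since $\R$ is divisible,
this extends to the group generated by the $\one_K$ with $K\in\cK$. That
group contains the indicator function of every finite union of convex
bodies.
\end{proof}

We now turn to arbitrary convex bodies.

\begin{proof}[Proof of Theorem \ref{IntroSum}]
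Put $I=\{1,\dots,m\}$ and $h_i=h_{K_i}$. For $\emptyset\ne J\subsetneq I$,
define a function on $\R^n$ by
\[
c_J=\max\Bigl(0,\ \min_{i\in J}h_i-\max_{j\notin J}h_j\Bigr).
\]
If $c_J(u)>0$, then $J$ is a superlevel set of the function
$i\mapsto h_i(u)$. This has two consequences. First, $c_Jc_{J'}=0$ if $J$
and $J'$ are incomparable under inclusion. Second, by Lemma
\ref{lem:balanced}, we have $\sum_{i\in J}a_i=0$ for $J=I$ and for every
member $J$ of the set
\[
T=\{J: c_J\text{ is not identically zero}\}.
\]

For a real function $z$ on the subsets of $I$ with $z(\emptyset)=0$, put
\[
H_z=z(I)\min_{i\in I}h_i+\sum_{J\in T}z(J)\,c_J .
\]
This is the Lov\'asz extension of $z$, evaluated at $(h_1,\dots,h_m)$. If
$z$ is increasing and submodular, its Lov\'asz extension is the support
function of a polytope contained in $\R^m_{\ge0}$ \cite{Edmonds,Lovasz}.
In that case $H_z$ is a maximum of nonnegative linear combinations of the
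$h_i$, so it is a support function. (The corresponding body is an
$M$-combination of the $K_i$ in the sense of \cite{GHW}.)

The map $z\mapsto H_z$ is linear. For $\emptyset\ne A\subseteq I$, let
$z_A(J)$ be $1$ if $J$ meets $A$, and $0$ otherwise. Then
$H_{z_A}=\max_{i\in A}h_i$. Consequently the function
\[
y_i=z_{\{i\}}+\lambda\sum_{A\ne\emptyset}z_A
\]
satisfies $H_{y_i}=h_{K_i+\lambda N}$.

Consider the set of all $z$ with $z(\emptyset)=0$ and
$z(I)=1+\lambda(2^m-1)$ which are strictly increasing and satisfy
\[
z(J)+z(J')>z(J\cup J')+z(J\cap J')
\]
for all incomparable $J,J'$. In the coordinates $z(J)$,
$\emptyset\ne J\subsetneq I$, this set is open and convex. It contains each
$y_i$. Indeed, $z_{\{i\}}$ is increasing and modular, $\lambda>0$, and
$\sum_Az_A(J)=2^m-2^{m-|J|}$ is a strictly increasing, strictly concave
function of $|J|$. Let $D$ be the projection of this set to $\R^T$. Then
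$D$ is open and convex, and $\psi(z)=\varphi(H_z)$ is a well-defined
function on $D$.

Let $\Gamma$ be the graph on $T$ in which comparable sets are adjacent.
By Proposition \ref{prop:MV}, $\psi$ is $\Gamma$-local. A clique $\sigma$ is
a chain $J_1\subset\dots\subset J_s$ in $T$, and $y_i|_\sigma$ depends only
on which of the sets
\[
J_1,\quad J_2\setminus J_1,\quad\dots,\quad I\setminus J_s
\]
contains $i$. The $a_i$ add up to zero on each of these sets, so
\eqref{eq:marginal} holds. Proposition \ref{prop:cliques} now gives
$\sum a_i\varphi(K_i+\lambda N)=0$.
\end{proof}

\begin{cor}\label{cor:rays}
A valuation $\varphi$ on $\cK$ is fully additive under either of the
following hypotheses.
\begin{enumerate}
\item It takes values in a Hausdorff topological abelian group, and
$\varphi(K+j^{-1}L)\to\varphi(K)$ as $j\to\infty$, for all $K,L\in\cK$.
\item For all $K,L\in\cK$, some iterated difference of the sequence
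$(\varphi(K+jL))_{j\ge0}$ vanishes identically.
\end{enumerate}
\end{cor}

\begin{proof}
Given a relation $\sum a_i\one_{K_i}=0$, the function
$F(\lambda)=\sum a_i\varphi(K_i+\lambda N)$ vanishes for $\lambda>0$ by Theorem
\ref{IntroSum}. In case (1), $F(0)$ is the limit of the $F(1/j)$. In case
(2), $F(0)$ is an integer combination of finitely many $F(j)$ with
$j\ge1$.
\end{proof}

\begin{rem}
Both proofs need room to perturb a support function. For Theorem
\ref{IntroSmooth} this comes from positive curvature, and for Theorem
\ref{IntroSum} it comes from the summand $\lambda N$. When $\lambda=0$, the
functions $y_i$ are modular. They then lie on the boundary of the cone of
increasing submodular functions, and Proposition \ref{prop:cliques} need
not apply.
\end{rem}

\end{document}
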